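\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all,cmtip]{xy}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Ab}{\mathbb{A}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\Perf}{\mathsf{Perf}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\BGL}{BGL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\id}{id}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

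\begin{document}

\title[Quillen $K$-groups inside Zakharevich $K$-groups]{Quillen $K$-groups inside Zakharevich $K$-groups,\linebreak by way of an elliptic curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Braunling and Groechenig showed that $K_n(\Zb)$, for $n\geq1$, splits off the $n$-th homotopy group of the $K$-theory space of complex varieties with $\G_m$ inverted, and that rationally this comes from a retraction of spaces. We give a short proof which needs no motives, Hodge theory or ring spectra. It finds the summand before anything is inverted, and it extends to abelian varieties with complex multiplication in characteristic zero.
\end{abstract}

\maketitle

\section{Introduction}

In the Grothendieck ring $K_0(\Var)$ of complex varieties one imposes the relation
\[
[X]=[Z]+[X\setminus Z]
\]
whenever $Z\subseteq X$ is closed. Zakharevich \cite{zak} realised this ring as $\pi_0$ of a space $K(\Var)$, with higher homotopy groups $K_n(\Var)$. The first classes of infinite order in these groups were found by Braunling and Groechenig, as a consequence of their main theorem, which we now recall. For a variety $S$, let $K(\Var)[S^{-1}]$ be the mapping telescope of the self-map $\times S$ of $K(\Var)$. Let $L_{\Qb}$ denote rationalisation.

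\begin{theorem}[{\cite[Theorem 1.1]{bg}}]\label{intro1}
Let $\Var$ be the category of complex varieties.
\begin{enumerate}
\item The group $K_n(\Zb)$ is a direct summand of $\pi_n\big(K(\Var)[\G_m^{-1}]\big)$ for each $n\geq1$.
\item On $1$-connective covers, $L_{\Qb}K(\Zb)$ is a retract of $L_{\Qb}\big(K(\Var)[\G_m^{-1}]\big)$.
\end{enumerate}
\end{theorem}

We reprove this as Theorem \ref{thm1}. The original argument lets $\GL_N(\Zb)$ act on the torus $\G_m^N$ and recovers the matrices from the weight $-2$ part of the mixed Hodge realisation of \cite{bgn}, which passes through Voevodsky motives. It then needs a K\"unneth formula on the level of $K$-theory, and a comparison of additive with multiplicative $H$-space structures.

Our starting point is that the variety carrying the matrices need not be the variety that is inverted. We let $\GL_N(\Zb)$ act on $E^N$, for an elliptic curve $E$, and recover the matrices from the lattice
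\[
F(Y)=\{\text{morphisms }Y\to E\}/\{\text{constants}\}
\]
attached to a smooth projective variety $Y$. Blow-ups and projective bundles do not change this lattice. An induction on dimension therefore extends it to a map $w\colon K(\Var)\to K(\Zb)$ which kills the affine line. So $[\G_m]=[\Ab^1]-1$ acts as $-1$, and inverting it costs only a sign. Moreover, as $E^N$ is smooth and projective, the value of $w$ on it is known from the outset. Beyond the foundations of $K$-theory, the inputs are resolution of singularities, compactification, and the finite generation of $K_n(\Zb)$.

It matters for (1) that $w$ is integral. The outgoing map of \cite{bg} lands in $K(\Qb)$, which leaves a point to be addressed for even $n$, since the inclusion $K_n(\Zb)\subset K_n(\Qb)$ need not split (see \cite{ban}). That issue does not arise here. We also obtain a sharper form of \cite[Corollary 1.2]{bg}, which is Corollary \ref{cor} below.

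\begin{corollary}
The group $K_n(\Zb)$ is a direct summand of $K_n(\Var)$ itself for each $n\geq1$. In particular, $\Zb$ is a direct summand of $K_{4m+1}(\Var)$ for each $m\geq1$.
\end{corollary}

The last two sections are not needed for these results. They show that the method also gives the characteristic zero case of the variant \cite[Theorem 1.3]{bg}. We make no claim about the variants in \cite{bg} for positive characteristic or non-maximal orders.

\begin{theorem}\label{intro2}
Let $\Var$ be the category of varieties over a field $k$ of characteristic zero. Let $A$ be an abelian variety over $k$ such that $\Oo=\End_k(A)$ is the ring of integers of a number field. Then Theorem \ref{intro1} holds with $\Oo$ in place of $\Zb$ and $A$ in place of $\G_m$.
\end{theorem}

This appears as Theorem \ref{thm2}.

Several of our ideas have earlier sources. Letting matrices act on powers of an algebraic group, applying the plus construction and reading off a piece of low weight is the strategy of \cite{bg}, where abelian varieties and the Albanese are used for the localisation at $A$. That stable birational invariants kill $\Ab^1$ goes back to Larsen and Lunts \cite{ll}. Extending functors from smooth projective varieties to all varieties is the subject of Gillet--Soul\'e \cite{gs}, Guill\'en--Navarro Aznar \cite{gn} and Kuijper \cite{kui}; for birational invariants see also Burke \cite{bur}. The Gillet--Soul\'e construction was lifted to $K(\Var)$ by Lieber \cite{lie} and Nanavaty \cite{nan}. We use none of these extension theorems, because the case we need has a short direct proof. In it, the presheaves $\Zb^c(X)$ are built from the spans of \cite{kui} and take the place of the Suslin--Voevodsky cycle sheaves in \cite{bgn}, and Proposition \ref{prop:key} is a Brown--Gersten argument in the style of \cite{voe}.

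\section{Preliminaries}

\subsection{Conventions}
Varieties are reduced, separated and of finite type, and until \S\ref{sec:av} they are defined over $\Cb$. Let $\Pc$ be the category of non-empty connected smooth projective varieties and all morphisms between them. A \emph{blow-up} always means the blow-up of some $Y\in\Pc$ along a smooth connected centre $Z\subsetneq Y$. We use the theorems of Hironaka \cite{hir} and Nagata \cite{con} in the following form.
\begin{enumerate}
\item[(G1)] Every irreducible variety is birational to an object of $\Pc$.
\item[(G2)] A rational map from $Y\in\Pc$ to a complete variety becomes a morphism after finitely many blow-ups.
\item[(G3)] Every variety is open in a complete variety.
\end{enumerate}

\subsection{Quillen \texorpdfstring{$K$}{K}-theory}
Let $\Oo$ be the ring of integers of a number field. Until \S\ref{sec:av} only $\Oo=\Zb$ occurs. Write $c_N\colon\BGL_N(\Oo)\to K(\Oo)$ for the canonical map given by the automorphisms of $\Oo^N$. We need three standard facts.
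\begin{enumerate}
\item[(K1)] Let $\Perf$ be the Waldhausen category of complexes of $\Oo$-modules (in a fixed universe) whose total cohomology is finitely generated. Its cofibrations are the injections and its weak equivalences are the quasi-isomorphisms. The inclusion of the finitely generated projective modules induces $K(\Oo)\simeq K(\Perf)=\Omega|wS_\bullet\Perf|$ \cite[\S V.2]{kbook}.
\item[(K2)] For $3\leq N\leq\infty$, form $\BGL_N(\Oo)^+$ with respect to the normal closure of the perfect subgroup $E_3(\Oo)$ of elementary matrices. Taking the model $\BGL_N\cup_{\BGL_3}\BGL_3^+$, we have $\BGL(\Oo)^+=\bigcup_N\BGL_N(\Oo)^+$. A pointed map from $\BGL_N(\Oo)$ to an $H$-space extends to $\BGL_N(\Oo)^+$, uniquely up to homotopy. There is an equivalence from $\BGL(\Oo)^+$ to the component of $0$ in $K(\Oo)$ which restricts to $c_N-[\Oo^N]$ on $\BGL_N(\Oo)$ \cite[Chapter IV]{kbook}.
\item[(K3)] The groups $K_n(\Oo)$ are finitely generated \cite{qui}.
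\end{enumerate}

\subsection{Zakharevich \texorpdfstring{$K$}{K}-theory}\label{sec:zak}
As in \cite{bg}, we work with Campbell's model $K(\Var)=\Omega|(S_\bullet\Var)^\times|$ from \cite{cam}, where $(-)^\times$ retains only the isomorphisms. Up to isomorphism, an object of $S_n\Var$ is the diagram of differences $X_{ij}=X_j\setminus X_i$ of a chain of closed subvarieties $\emptyset=X_0\subseteq\dots\subseteq X_n$, with the closed immersions $X_{ij}\to X_{il}$ and the open immersions $X_{jl}\to X_{il}$ for $i\leq j\leq l$. As in Waldhausen's construction, $S_1$ provides a map $\Var^\times\to K(\Var)$.

The space $K(\Var)$ is an infinite loop space, and $\times S$ is an infinite loop map. Write $[S]$ for its effect on $K_n(\Var)$. Then $K(\Var)[S^{-1}]$ is an infinite loop space with
\begin{equation}\label{eq:colim}
\pi_n\big(K(\Var)[S^{-1}]\big)=\colim\big(K_n(\Var)\xrightarrow{[S]}K_n(\Var)\xrightarrow{[S]}\cdots\big).
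\end{equation}
Campbell's additivity theorem \cite{cam} gives $[S]=[Z]+[S\setminus Z]$ for $Z\subseteq S$ closed. In particular,
\begin{equation}\label{eq:add}
[\Ab^1]=\id+[\G_m].
\end{equation}

\section{Retracts from an elliptic curve}\label{sec:main}

Fix a complex elliptic curve $E$ with $\End(E)=\Zb$.

\subsection{Construction of the incoming map}
The action of $\GL_N(\Zb)$ on $E^N$ defines a map
\[
s_N\colon\BGL_N(\Zb)\longrightarrow\Var^\times\longrightarrow K(\Var).
\]
We shall not need any compatibility between the maps $s_N$ for different $N$.

\begin{lemma}\label{lem:in}
Let $w\colon K(\Var)\to K(\Zb)$ be a loop map with $w\circ s_N\simeq c_N$ for all $N$. Then for each $n\geq1$ there is a homomorphism $i\colon K_n(\Zb)\to K_n(\Var)$ with $w_*\circ i=\id$.
\end{lemma}

\begin{proof}
By (K2), the pointed map $s_N-[E^N]$ extends to a map $s_N^+\colon\BGL_N(\Zb)^+\to K(\Var)$. By the uniqueness in (K2), $w\circ s_N^+$ is homotopic to the inclusion $\iota_N\colon\BGL_N(\Zb)^+\to\BGL(\Zb)^+$. The group
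\[
K_n(\Zb)=\colim_N\pi_n\big(\BGL_N(\Zb)^+\big)
\]
is finitely presented by (K3), so its identity map factors through a finite stage of the colimit. That is, $\pi_n(\iota_N)$ has a section $\sigma$ for some $N$. Put $i=\pi_n(s_N^+)\circ\sigma$.
\end{proof}

\subsection{Constructions from sheaf theory}
For $Y\in\Pc$ let
\[
F(Y)=\Mor(Y,E)/E(\Cb)=\Hom(\Alb Y,E).
\]
This is a presheaf of finitely generated free abelian groups on $\Pc$.

\begin{lemma}\label{lem:F}
If $\pi\colon Y'\to Y$ is a blow-up or a projective bundle, then $F(Y)\to F(Y')$ is an isomorphism.
\end{lemma}

\begin{proof}
The fibres of $\pi$ are projective spaces, so any morphism $Y'\to E$ is constant on them. As $\pi$ is proper and $\pi_*\Oo_{Y'}=\Oo_Y$, the morphism factors uniquely through $Y$.
\end{proof}

Say that a sieve on $Y\in\Pc$ is a cover if for every $g\colon Y_1\to Y$ in $\Pc$ there is a birational morphism $p\colon Y_1'\to Y_1$ in $\Pc$ such that $gp$ lies in the sieve. This is a Grothendieck topology: stability under pull-back is built in, and the local character axiom holds because birational morphisms compose. Write $a$ for sheafification. By the definition of covers, an abelian presheaf $P$ has $aP=0$ if and only if each of its sections is killed by pull-back along some birational morphism.

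\begin{definition}
For a variety $X$ and $Y\in\Pc$, let $\Zb^c(X)(Y)$ be the free abelian group on the pairs $(U,f)$, where $U\subseteq Y$ is non-empty and open and $f\colon U\to X$ is proper. A pair with $U=\emptyset$ is read as $0$. Morphisms $g$ in $\Pc$ are proper, so the rule $g^*(U,f)=(g^{-1}U,fg)$ makes $\Zb^c(X)$ a presheaf on $\Pc$.
\end{definition}

The presheaf $\Zb^c(X)$ is covariant for proper maps $p\colon X\to X'$ and contravariant for open immersions $V\subseteq X$, by the rules
\[
(U,f)\mapsto(U,pf)\qquad\text{and}\qquad(U,f)\mapsto(f^{-1}V,f).
\]
These satisfy \emph{base change}: pushing forward along $p$ and then restricting to an open $V'\subseteq X'$ is the same as restricting to $p^{-1}V'$ and then pushing forward. If $X\in\Pc$, then properness of $f$ forces $U=Y$, so $\Zb^c(X)$ is the free abelian presheaf represented by $X$.

\begin{lemma}\label{lem:exact}
For a closed subvariety $Z\subseteq X$ with complement $V$, the sequence
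\[
0\longrightarrow\Zb^c(Z)\longrightarrow\Zb^c(X)\longrightarrow\Zb^c(V)\longrightarrow0
\]
is exact after sheafification.
\end{lemma}

\begin{proof}
Since $f$ is proper, the graph of a pair $(U,f)$ is closed in $Y\times X$. It is also irreducible. Hence two pairs which agree on a non-empty open subset of $Y$ are equal.

The pairs with $f(U)\subseteq Z$ form the basis of $\Zb^c(Z)(Y)$, and they restrict to $0$. By the previous paragraph, the other pairs restrict to distinct basis elements of $\Zb^c(V)(Y)$. This gives exactness on the left and in the middle.

Now let $(U,f)$ be a basis element of $\Zb^c(V)(Y)$. By (G3), embed $X$ as an open subset of a complete variety $\overline X$. By (G2), there is a birational $g\colon Y'\to Y$ in $\Pc$ such that $fg$ extends to $h\colon Y'\to\overline X$. The pair $(h^{-1}X,h)\in\Zb^c(X)(Y')$ restricts to $(h^{-1}V,h)$, which equals $g^*(U,f)$ by the first paragraph. Treating one summand at a time, we see that every section of $\Zb^c(V)$ lifts after a birational pull-back.
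\end{proof}

Choose an injective resolution $aF\to I^\bullet$ in abelian sheaves on $\Pc$, and define a complex
\[
W(X)=\Hom\big(\Zb^c(X),I^\bullet\big).
\]
By Lemma \ref{lem:exact}, each closed $Z\subseteq X$ gives a short exact sequence
\begin{equation}\label{eq:ses}
0\longrightarrow W(X\setminus Z)\longrightarrow W(X)\longrightarrow W(Z)\longrightarrow0.
\end{equation}
For $Y\in\Pc$ we have $W(Y)=I^\bullet(Y)$ by Yoneda's lemma, so there is a natural map $F(Y)\to W(Y)$.

\begin{proposition}\label{prop:key}
The map $F(Y)\to W(Y)$ is a quasi-isomorphism for every $Y\in\Pc$.
\end{proposition}

\begin{proof}
Let $Q$ be the cone of $F\to I^\bullet$, formed in complexes of presheaves. We show by induction on $d=\dim Y$ that $Q(Y)$ is acyclic.

Let $Y'\to Y$ be a blow-up with centre $Z$ and exceptional divisor $D$. (There is none if $d=0$.) By base change we have a commutative diagram with exact rows
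\[
\xymatrix@R=1.6em{
0\ar[r]&W(Y\setminus Z)\ar[r]\ar[d]&W(Y)\ar[r]\ar[d]&W(Z)\ar[r]\ar[d]&0\\
0\ar[r]&W(Y'\setminus D)\ar[r]&W(Y')\ar[r]&W(D)\ar[r]&0.
}
\]
The left vertical arrow is an isomorphism. Both $Z$ and $D$ lie in $\Pc$ and have dimension less than $d$, and $D\to Z$ is a projective bundle. So the right vertical arrow is a quasi-isomorphism, by induction and Lemma \ref{lem:F}. Hence so is the middle one. As $F(Y)\cong F(Y')$, the map $Q(Y)\to Q(Y')$ is a quasi-isomorphism. This applies to every blow-up in dimension $d$, and therefore to every finite sequence of blow-ups of $Y$.

On the other hand, $aQ$ is acyclic and $a$ is exact. So any cohomology class of $Q(Y)$ is killed by some birational morphism $Y''\to Y$ in $\Pc$. By (G2), applied to the inverse rational map, some sequence of blow-ups of $Y$ factors through $Y''$. That sequence kills the class, so the class is zero.
\end{proof}

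\begin{lemma}\label{lem:finite}
For every variety $X$, the total cohomology of $W(X)$ is finitely generated, and $W(X\times\Ab^1)$ is acyclic.
\end{lemma}

\begin{proof}
Call $X$ good if both assertions hold. By \eqref{eq:ses}, if two of $Z$, $X$ and $X\setminus Z$ are good, then so is the third. Every $Y\in\Pc$ is good. Indeed, the first assertion follows from Proposition \ref{prop:key}. For the second, $W(Y\times\Ab^1)$ is the kernel of the surjection $W(Y\times\Pb^1)\to W(Y\times\{\infty\})$, which is a quasi-isomorphism by Proposition \ref{prop:key} and Lemma \ref{lem:F}.

Now induct on $d=\dim X$, starting from the empty variety. An open subset of an object of $\Pc$ of dimension at most $d$ is good, since it is empty or its complement has dimension less than $d$. By (G1), $X$ has a dense open subset which is a finite disjoint union of such varieties, and the complement of this subset again has dimension less than $d$.
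\end{proof}

\subsection{Construction of the outgoing map}

\begin{proposition}\label{prop:out}
There is a loop map $w\colon K(\Var)\to K(\Zb)$ such that
\begin{enumerate}
\item[(a)] $w\circ s_N\simeq c_N$ for all $N$;
\item[(b)] $w_*\circ[\G_m]=-w_*$ on $K_n(\Var)$.
\end{enumerate}
\end{proposition}

\begin{proof}
To correct the variance we dualise. Let $J=[\Qb\to\Qb/\Zb]$ be the usual injective resolution of $\Zb$, and put
\[
R(X)=\Hom^\bullet(W(X),J).
\]
This complex lies in $\Perf$ by Lemma \ref{lem:finite}. It is covariant for closed immersions and contravariant for open immersions, it satisfies base change, and by \eqref{eq:ses} the sequences $0\to R(Z)\to R(X)\to R(X\setminus Z)\to0$ are exact. Thus $(X_{ij})\mapsto(R(X_{ij}))$ is a simplicial functor $(S_\bullet\Var)^\times\to wS_\bullet\Perf$. Realising it, taking loops and using (K1), we obtain $w$.

(a) By construction, $w\circ s_N$ is the map induced by the action of $\GL_N(\Zb)$ on $R(E^N)$. Proposition \ref{prop:key} gives equivariant quasi-isomorphisms
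\[
R(E^N)\longrightarrow\Hom^\bullet(F(E^N),J)\longleftarrow\Hom(F(E^N),\Zb).
\]
Now $F(E^N)=\Hom(E^N,E)$ is the group of integer row vectors, with matrices acting from the right. Its dual is the standard representation $\Zb^N$. Equivariant quasi-isomorphisms induce homotopies, so $w\circ s_N\simeq c_N$.

(b) By Lemma \ref{lem:finite}, the map $w\circ(\times\Ab^1)$ factors through the $K$-theory of the acyclic complexes, which is contractible. Hence $w_*\circ[\Ab^1]=0$, and \eqref{eq:add} gives the claim.
\end{proof}

\section{Proof of the first theorem}

\begin{theorem}\label{thm1}
Let $\Var$ be the category of complex varieties.
\begin{enumerate}
\item The group $K_n(\Zb)$ is a direct summand of $\pi_n\big(K(\Var)[\G_m^{-1}]\big)$ for each $n\geq1$.
\item The space $L_{\Qb}K(\Zb)$ is a retract of $L_{\Qb}\big(K(\Var)[\G_m^{-1}]\big)$, both on connected covers and on simply connected covers.
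\end{enumerate}
\end{theorem}

\begin{proof}
(1) Lemma \ref{lem:in} and Proposition \ref{prop:out}(a) give $i\colon K_n(\Zb)\to K_n(\Var)$ with $w_*\circ i=\id$. On the $j$-th term of the colimit \eqref{eq:colim}, for $j\geq0$, define $r_j=(-1)^jw_*$. Proposition \ref{prop:out}(b) says that $r_{j+1}\circ[\G_m]=r_j$. So the $r_j$ define a homomorphism $r$, and the composite
\[
K_n(\Zb)\xrightarrow{\ i\ }K_n(\Var)\longrightarrow\pi_n\big(K(\Var)[\G_m^{-1}]\big)\xrightarrow{\ r\ }K_n(\Zb)
\]
is $r_0\circ i=\id$.

(2) Both spaces are infinite loop spaces. A rational spectrum is a product of Eilenberg--MacLane spectra, so the rationalised connected cover of an infinite loop space $T$ is $\prod_{n\geq1}K(\pi_nT\otimes\Qb,n)$. For the simply connected cover, omit the factor $n=1$. The splittings from (1) give a retraction on each factor.
\end{proof}

\begin{corollary}\label{cor}
The group $K_n(\Zb)$ is a direct summand of $K_n(\Var)$ for each $n\geq1$, and $\Zb$ is a direct summand of $K_{4m+1}(\Var)$ for each $m\geq1$.
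\end{corollary}

\begin{proof}
We have $w_*\circ i=\id$, and the finitely generated group $K_{4m+1}(\Zb)$ has rank one by Borel \cite{bor}.
\end{proof}

\section{Retracts from abelian varieties}\label{sec:av}

\subsection{Changing the coefficients}
From now on, varieties are defined over a field $k$ of characteristic zero, and $A$ is an abelian variety over $k$ such that $\Oo=\End_k(A)$ is the ring of integers of a number field $L$.

Call a presheaf $F$ of finitely generated $\Oo$-modules on $\Pc$ \emph{admissible} if it satisfies the conclusion of Lemma \ref{lem:F}. Nothing else about $F$ was used in the construction of $w$. So we may repeat it with sheaves of $\Oo$-modules and $J=[L\to L/\Oo]$, and obtain a loop map $w_F\colon K(\Var)\to K(\Oo)$. Any two injective resolutions are homotopy equivalent, so up to homotopy $w_F$ does not depend on the choice of $I^\bullet$. In particular, $w_{F\oplus F'}\simeq w_F+w_{F'}$.

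For $Y\in\Pc$, let $k_Y$ be the field of global functions on $Y$, and put
\[
F_1(Y)=A(Y)/A(k_Y),\qquad F_0(Y)=\End(A_{k_Y}),
\]
with $\Oo$ acting on the target. The group $F_1(Y)$ embeds in $\Hom(\Alb(Y\otimes_{k_Y}\bar k),A_{\bar k})$, so both groups are finitely generated. Blow-ups and projective bundles do not change $k_Y$, and the proof of Lemma \ref{lem:F} shows that $F_1$ and $F_0$ are admissible. Since $F_1(A^N)=\Hom(A^N,A)=\Oo^N$, the proofs of Proposition \ref{prop:out}(a) and Lemma \ref{lem:in} apply to the action of $\GL_N(\Oo)$ on $A^N$. For each $n\geq1$ they give
\begin{equation}\label{eq:iA}
i\colon K_n(\Oo)\longrightarrow K_n(\Var)\qquad\text{with}\qquad (w_{F_1})_*\circ i=\id.
\end{equation}

\subsection{Multiplication by \texorpdfstring{$A$}{A}}
If $F$ is admissible, then so is $F(-\times A)$.

\begin{lemma}\label{lem:timesA}
For admissible $F$ we have $w_F\circ(\times A)\simeq w_{F(-\times A)}$.
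\end{lemma}

\begin{proof}
A map $(f,\alpha)\colon U\to X\times A$ is proper if and only if $f$ is. Also, a morphism $\alpha\colon U\to A$ on a non-empty open subset of $Y\in\Pc$ extends uniquely to $Y$ \cite[\S3]{mil}. Comparing bases, we find $\Zb^c(X\times A)=\Zb^c(X)\otimes\Zb^c(A)$, compatibly with closed and open immersions in $X$.

For a sheaf $I$, the presheaf $I(-\times A)$ is the internal Hom from $\Zb^c(A)$ to $I$, and hence is a sheaf. Therefore
\[
W(X\times A)=\Hom\big(\Zb^c(X),I^\bullet(-\times A)\big).
\]
Tensoring with $\Zb^c(A)$ is exact, so the terms of $I^\bullet(-\times A)$ are injective. By Proposition \ref{prop:key}, applied to the varieties $Y\times A$, they form a resolution of the sheafification of $F(-\times A)$. We may use this resolution to define $w_{F(-\times A)}$.
\end{proof}

\section{Proof of the second theorem}

\begin{theorem}\label{thm2}
Let $k$, $A$ and $\Oo$ be as in \S\ref{sec:av}.
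\begin{enumerate}
\item The group $K_n(\Oo)$ is a direct summand of $\pi_n\big(K(\Var)[A^{-1}]\big)$ for each $n\geq1$.
\item The space $L_{\Qb}K(\Oo)$ is a retract of $L_{\Qb}\big(K(\Var)[A^{-1}]\big)$, both on connected covers and on simply connected covers.
\end{enumerate}
\end{theorem}

\begin{proof}
By the rigidity lemma \cite[\S2]{mil} and Galois descent, a morphism $Y\times A\to A$ has the form $(y,x)\mapsto f(y)+\varphi(x)$ for unique $f\in A(Y)$ and $\varphi\in\End(A_{k_Y})$. Moreover $k_{Y\times A}=k_Y$. Hence
\[
F_1(-\times A)\cong F_1\oplus F_0,\qquad F_0(-\times A)\cong F_0.
\]
Let $u$ and $v$ be the maps induced on $K_n(\Var)$ by $w_{F_1}$ and $w_{F_0}$. Lemma \ref{lem:timesA} gives $u\circ[A]=u+v$ and $v\circ[A]=v$. So the maps $r_j=u-jv$ satisfy $r_{j+1}\circ[A]=r_j$, and they define a homomorphism from the colimit \eqref{eq:colim} to $K_n(\Oo)$. By \eqref{eq:iA} we have $r_0\circ i=\id$, which proves (1). Part (2) follows from (1) as in Theorem \ref{thm1}.
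\end{proof}

\end{document}
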